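\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}

\title{The Cauchy problem for Killing spinors on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Killing spinor on a Lorentzian manifold imposes a constraint equation on every spacelike hypersurface. We prove that every smooth solution of this constraint has a unique maximal globally hyperbolic development. The result holds in all dimensions, for real and imaginary Killing numbers, and without assuming the Einstein constraints. The metric is given by a closed formula, and it is Einstein precisely when the data satisfy one scalar equation. Local existence and uniqueness hold in any signature and for hypersurfaces of any causal type, provided the Dirac current is nowhere tangent to the hypersurface.
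\end{abstract}

\noindent\emph{MSC class 2020}: \emph{Primary} 53C27; \emph{Secondary} 53C50, 53C25, 83C05.\\
\emph{Keywords}: Killing spinor, Cauchy problem, Dirac current, globally hyperbolic manifold.

\section*{Introduction}

Let $(Z,g)$ be a Lorentzian spin manifold of dimension $n+1$. A nonzero spinor $\Psi$ is called Killing, with Killing number $\lambda\in\R\cup i\R$, if
\[\nabla_X\Psi=\lambda X\cdot\Psi,\qquad X\in TZ.\]
Such spinors occur in supergravity as the generators of supersymmetry, and their geometry has been studied in \cite{Bohle,Leitner}. In contrast with the Riemannian case, they do not force the metric to be Einstein.

Suppose $M\subset Z$ is a spacelike hypersurface with induced metric $h$, unit normal $\nu$ and shape operator $A=\nabla\nu$. By the spinorial Gauss formula (see \cite{BGM}), the restriction $\phi=\Psi|_M$ satisfies
\begin{equation}\label{eqn:constraint}
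\nabla^h_X\phi=\frac12\nu\cdot A(X)\cdot\phi+\lambda X\cdot\phi,\qquad X\in TM.
\end{equation}
The Cauchy problem for Killing spinors asks whether every solution $(h,A,\phi)$ of \eqref{eqn:constraint} arises in this way, and whether it determines $(Z,g,\Psi)$.

For parallel spinors, the answer is known to be positive. The real analytic case was treated by Baum, Leistner and Lischewski \cite{BLL}, and the smooth case in \cite{Lischewski,LL} by means of a symmetric hyperbolic system. Regularity is a real issue here, since the Riemannian analogue holds for analytic data and fails for smooth data \cite{Bryant,AMM}.

Less is known when $\lambda\neq0$. In dimension four, Murcia and Shahbazi \cite{MS} derived the constraint and evolution equations for the Killing spinors of minimal supergravity, and integrated them for left-invariant data. In arbitrary dimension and signature, Conti and Segnan Dalmasso \cite{CS} proved existence for real analytic data that also satisfy the Einstein constraints. Under those constraints, smooth Lorentzian data can be handled by solving the Einstein equation first and then propagating the spinor, by an argument recalled in Section~\ref{sec:einstein}. To our knowledge, the problem for general smooth data has remained open, even in dimension four.

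\smallskip
This paper solves it in all dimensions. We prove that every smooth solution of \eqref{eqn:constraint} has a unique maximal globally hyperbolic development (Theorem~\ref{thm:cauchy}). Its metric is the explicit one in \eqref{eqn:lorentzmetric}, and all other solutions of the constraint with Killing number $\pm\lambda$ extend to the same manifold (Corollary~\ref{cor:independent}). For compact $M$ we determine the domain of the development (Proposition~\ref{prop:complete}). We also compute the Ricci tensor; it follows that the Hamiltonian constraint alone makes the metric Einstein, in which case we obtain a formula for the maximal vacuum development (Theorem~\ref{thm:einstein}). The local statement is more general, as it applies to any signature and to any hypersurface transverse to the Dirac current, including timelike and null ones (Theorem~\ref{thm:existence}, Proposition~\ref{prop:unique}).

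No partial differential equation is solved in the construction. The Dirac current $V$ of a Killing spinor is a conformal vector field, whose conformal factor obeys a Riccati equation along the flow. Hence there is only one candidate for the metric. For imaginary $\lambda$, this is the Killing development of Beig and Chru\'sciel \cite{BC}, which has been applied to spinorial rigidity problems in \cite{CMT}; its use in the Cauchy problem for parallel spinors appears in \cite{Seipel}, following an idea of Chru\'sciel. When $\lambda\ne0$, the field $V$ is not parallel and its flow need not preserve the spinor. The key observation is that \eqref{eqn:constraint} nevertheless forces the curvature of the candidate metric to agree with that of a space form whenever one argument is $V$. The connection defining Killing spinors then has no curvature in the direction of the flow, and the spinor can be extended by parallel transport.

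The paper is organized as follows. Section~\ref{sec:data} introduces Cauchy data and their Dirac current. In Section~\ref{sec:local} we construct the development and prove local uniqueness. Section~\ref{sec:global} deals with the global problem in Lorentzian signature, and Section~\ref{sec:einstein} with the Einstein condition.

\section{Killing spinors and Cauchy data}\label{sec:data}

In this section we fix conventions, define Cauchy data for hypersurfaces of arbitrary causal type, and derive the equations satisfied by their Dirac current. All objects are smooth, manifolds are connected, and $n\geq2$.

Fix a signature $(p,q)$ with $p+q=n+1$, where $q$ counts the timelike directions. Let $\Sigma$ be a complex module for the Clifford algebra of $\R^{p,q}$, with $X\cdot X=-g(X,X)$. We assume that $\Sigma$ has a Hermitian form, linear in the first argument and possibly indefinite, such that
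\begin{equation}\label{eqn:symmetric}
\langle X\cdot\phi,\psi\rangle=\langle\phi,X\cdot\psi\rangle.
\end{equation}
This form is invariant under the identity component of $\mathrm{Spin}(p,q)$, which we take as the structure group of all spin structures.

\begin{remark}\label{rk:signature}
Assumption \eqref{eqn:symmetric} is not restrictive. The spinor representation has a form with $\langle X\cdot\phi,\psi\rangle=(-1)^{q+1}\langle\phi,X\cdot\psi\rangle$ (see \cite{Baum}). If $q$ is even, replace $g$ with $-g$, Clifford multiplication $X\cdot{}$ with $iX\cdot{}$, and $\lambda$ with $-i\lambda$. Then \eqref{eqn:symmetric} holds and the Killing spinor equation is unchanged.
\end{remark}

Write $(X\wedge Y)U=g(Y,U)X-g(X,U)Y$. The Clifford relation gives
\begin{equation}\label{eqn:commutator}
[X\cdot Y-Y\cdot X,U]=-4(X\wedge Y)U,
\end{equation}
so $X\wedge Y$ acts on spinors as $\sigma(X\wedge Y)=-\frac14(X\cdot Y-Y\cdot X)$.

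Fix $\lambda\in\R\cup i\R$ and set $\kappa=4\lambda^2$; we count $\lambda=0$ as imaginary, so that ``real'' means real and nonzero. On a spin manifold $(Z,g)$ with curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, define
\[R_0(X,Y)=R(X,Y)-\kappa X\wedge Y,\qquad T=\Ric-n\kappa g.\]
Killing spinors are the parallel sections of the connection $\nabla^\lambda_X=\nabla_X-\lambda X\cdot{}$. Its curvature is
\begin{equation}\label{eqn:curvature}
R^\lambda(X,Y)=\sigma(R(X,Y))+\lambda^2(X\cdot Y-Y\cdot X)=\sigma(R_0(X,Y)),
\end{equation}
which is the same for $\lambda$ and $-\lambda$. If $\{e_j\}$ is a frame and $\{e^j\}$ the metrically dual frame, the first Bianchi identity gives the usual contraction formula
\begin{equation}\label{eqn:contraction}
\sum_j e^j\cdot R^\lambda(e_j,X)=\frac12T(X),
\end{equation}
where $T$ is viewed as an endomorphism.

A \emph{Cauchy datum} with Killing number $\lambda$ on an $n$-dimensional manifold $M$ consists of:
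\begin{itemize}
\item a vector bundle $E\to M$ containing $TM$, with a metric $g$ of signature $(p,q)$ and a spin structure;
\item a metric connection $D$ on $E$ such that $D_XY-D_YX=[X,Y]$ for vector fields $X,Y$ on $M$;
\item a nonzero section $\phi$ of the spinor bundle of $E$ such that
\begin{equation}\label{eqn:datum}
D_X\phi=\lambda X\cdot\phi,\qquad X\in TM.
\end{equation}
\end{itemize}
Being parallel for a linear connection, $\phi$ vanishes nowhere. A hypersurface in a manifold $Z$ with a Killing spinor $\Psi$ inherits a Cauchy datum, with $E=TZ|_M$, $D=\nabla$ and $\phi=\Psi|_M$. We then say that $(Z,g,\Psi)$ is a \emph{development} of the datum.

A datum is \emph{spacelike} if $q=1$ and $h=g|_{TM}$ is positive definite. In that case $E=TM\oplus\R\nu$, with $\nu$ the future unit normal, and $D_X=\nabla^h_X+\nu\wedge A(X)$ for an arbitrary symmetric tensor $A$. Thus \eqref{eqn:datum} is the same as \eqref{eqn:constraint}.

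The \emph{Dirac current} of a datum is the section $V$ of $E$ defined by
\[g(V,Y)=\langle Y\cdot\phi,\phi\rangle,\qquad Y\in E.\]
The datum is \emph{transverse} if $V$ is nowhere tangent to $M$. The following identities are well known for Killing spinors (see \cite{Bohle,Leitner}); we need them for data.

\begin{lemma}\label{lemma:current}
Consider a Cauchy datum, and let $X\in TM$.
\begin{enumerate}
\item If $\lambda$ is real, the function $F=-2\lambda\langle\phi,\phi\rangle$ satisfies
\[D_XV=FX,\qquad dF(X)=-\kappa g(V,X),\]
and $c=F^2+\kappa g(V,V)$ is constant.
\item If $\lambda$ is imaginary, there is a skew-symmetric endomorphism $B$ of $E$ such that
\[D_XV=BX,\qquad D_XB=\kappa X\wedge V.\]
\end{enumerate}
For a Killing spinor on a manifold $Z$, the same identities hold for all $X\in TZ$.
\end{lemma}
\begin{proof}
By \eqref{eqn:symmetric} and \eqref{eqn:datum},
\[g(D_XV,Y)=\langle(\lambda Y\cdot X+\bar\lambda X\cdot Y)\cdot\phi,\phi\rangle.\]
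If $\lambda$ is real, the right-hand side is $Fg(X,Y)$, and $dF(X)=-4\lambda^2\langle X\cdot\phi,\phi\rangle$. These two formulae give $dc=0$.

If $\lambda$ is imaginary, define $B$ by
\[g(BU,Y)=\lambda\langle(Y\cdot U-U\cdot Y)\cdot\phi,\phi\rangle,\qquad U,Y\in E.\]
Then $D_XV=BX$. Differentiating again and using \eqref{eqn:commutator},
\begin{align*}
g((D_XB)U,Y)&=\lambda^2\langle[Y\cdot U-U\cdot Y,X]\cdot\phi,\phi\rangle\\
&=\kappa\bigl(g(Y,X)g(V,U)-g(U,X)g(V,Y)\bigr)=\kappa g((X\wedge V)U,Y).
\end{align*}
The computation for a Killing spinor is identical.
\end{proof}

For imaginary $\lambda$ we set $F=0$ and $c=0$. In both cases, we then have
\begin{equation}\label{eqn:KID}
g(D_XV,Y)+g(D_YV,X)=2Fg(X,Y),\qquad X,Y\in TM.
\end{equation}

\begin{lemma}\label{lemma:causal}
In Lorentzian signature, the Dirac current of a nowhere vanishing spinor is causal, future directed and nowhere zero. In particular, every spacelike datum is transverse.
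\end{lemma}
\begin{proof}
For $q=1$ the invariant form is definite after insertion of a timelike vector, and we choose its sign so that $|\phi|_\nu^2=-\langle\nu\cdot\phi,\phi\rangle$ is positive definite for every future unit timelike vector $\nu$ (see \cite{Baum}). Hence $g(V,\nu)<0$ for all such $\nu$, which is equivalent to the statement.
\end{proof}

\section{The development of a transverse datum}\label{sec:local}

In this section we construct a development of any transverse datum, in arbitrary signature, and show that it is locally the only one.

Fix a transverse datum and identify $M$ with $\{0\}\times M\subset\R\times M$. The bundle map $X+a\partial_t\mapsto X+aV$ is an isomorphism from $T(\R\times M)$ to the pullback of $E$. It induces a metric $\bar g$ on $\R\times M$ that does not depend on $t$. Let $w(t,x)$ be the solution of
\begin{equation}\label{eqn:w}
w''=cw,\qquad w(0,x)=1,\qquad w'(0,x)=-F(x),
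\end{equation}
where primes denote derivatives in $t$. Explicitly, $w=C(t)-F(x)S(t)$, where $C,S$ solve $y''=cy$ with $C(0)=S'(0)=1$ and $C'(0)=S(0)=0$. We define
\begin{equation}\label{eqn:development}
Z=\{(t,x)\mid w(s,x)>0\text{ for all $s$ between $0$ and $t$}\},\qquad g=w^{-2}\bar g.
\end{equation}
This is an open neighbourhood of $M$ that meets each line $\R\times\{x\}$ in an interval. If $\lambda$ is imaginary, then $w=1$ and $Z=\R\times M$.

The map $X+a\partial_t\mapsto w^{-1}(X+aV)$ is an isometry between $TZ$ and the pullback of $E$, and we use it to endow $Z$ with a spin structure. Along $M$, it identifies $\partial_t$ with $V$. We therefore extend $V$ and $F$ to $Z$ by
\[V=\partial_t,\qquad F=-w'/w,\]
and write $V_0,F_0$ for their values on $M$.

\begin{lemma}\label{lemma:conformal}
On $Z$ we have $\mathcal L_Vg=2Fg$. If $\lambda$ is real, then $dF=-\kappa V^\flat$ and $\nabla V=F\id$.
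\end{lemma}
\begin{proof}
The first claim follows from $\mathcal L_V\bar g=0$. Now let $\lambda$ be real. By \eqref{eqn:w}, the functions $S'w-Sw'$ and $(w')^2-cw^2$ do not depend on $t$, so they equal $1$ and $F_0^2-c$ respectively. For $X$ tangent to the factor $M$, Lemma~\ref{lemma:current} gives
\begin{gather*}
dF(X)=\frac{S'w-Sw'}{w^2}\,dF_0(X)=-\kappa w^{-2}\bar g(V,X),\\
dF(V)=\frac{(w')^2-cw^2}{w^2}=\frac{F_0^2-c}{w^2}=-\kappa w^{-2}\bar g(V,V).
\end{gather*}
Thus $dF=-\kappa V^\flat$. Since $\kappa\neq0$, the form $V^\flat$ is closed. Hence $\nabla V$ is symmetric, and it equals $F\id$ by the first claim.
\end{proof}

\begin{lemma}\label{lemma:connection}
The Levi-Civita connection of $g$ restricts to $D$ on $TZ|_M=E$.
\end{lemma}
\begin{proof}
Consider the tensor
\[\theta(X,Y,U)=g(\nabla_XY-D_XY,U),\qquad X\in TM,\quad Y,U\in E.\]
It is skew-symmetric in $Y,U$ because both connections are metric. When $Y\in TM$, it is symmetric in $X,Y$ because both are torsion-free. These two symmetries force $\theta$ to vanish when all three arguments lie in $TM$.

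By Lemma~\ref{lemma:conformal}, equation \eqref{eqn:KID} also holds with $\nabla$ in place of $D$. Subtracting, we find for $X,Y\in TM$
\[0=\theta(X,V,Y)+\theta(Y,V,X)=-2\theta(X,Y,V).\]
As $E=TM\oplus\R V$ and $\theta(X,V,V)=0$, we conclude that $\theta=0$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma:nullity}
We have $R_0(V,X)=0$ for every $X\in TZ$.
\end{lemma}
\begin{proof}
Suppose that $\lambda$ is real. By Lemma~\ref{lemma:conformal},
\[R(Y,U)V=dF(Y)U-dF(U)Y=\kappa(Y\wedge U)V.\]
So $R_0(Y,U)V=0$ for all $Y,U$, and the statement follows from the pair symmetry of $R_0$.

Suppose that $\lambda$ is imaginary. Then $V$ is a Killing field, so $\nabla V$ is skew-symmetric and
\begin{equation}\label{eqn:kostant}
\nabla_X(\nabla V)=R(X,V).
\end{equation}
Along $M$, Lemmas~\ref{lemma:current} and~\ref{lemma:connection} show that $\nabla V$ and $B$ agree on $TM$. A skew-symmetric endomorphism that vanishes on a hyperplane is zero, since its rank is even and at most one. Therefore $\nabla V=B$ on the whole of $E$. We can differentiate this identity in a direction $X\in TM$, and \eqref{eqn:kostant} yields
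\[R(X,V)=D_XB=\kappa X\wedge V.\]
The same equality is trivial for $X=V$, so $R_0(V,\cdot)$ vanishes at every point of $M$. Finally, this tensor is invariant under translations in $t$, which are isometries preserving $V$. Hence it vanishes on $Z$.
\end{proof}

\begin{theorem}\label{thm:existence}
Consider a transverse Cauchy datum with Killing number $\lambda$, and let $(Z,g)$ be defined by \eqref{eqn:development}. For $\mu\in\{\lambda,-\lambda\}$, every spinor $\psi$ on $M$ that satisfies $D_X\psi=\mu X\cdot\psi$ for $X\in TM$ extends uniquely to a $\nabla^\mu$-parallel spinor on $Z$. In particular, $\phi$ extends to a Killing spinor $\Psi$, and $(Z,g,\Psi)$ is a development of the datum.
\end{theorem}
\begin{proof}
An extension must satisfy $\nabla^\mu_V\psi=0$. This is a linear ordinary differential equation on each interval $Z\cap(\R\times\{x\})$, so it defines a unique smooth spinor $\psi$ on $Z$ with the given values on $M$.

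Let $X$ be a vector field on $M$, extended to $Z$ so that $[V,X]=0$. By \eqref{eqn:curvature} and Lemma~\ref{lemma:nullity},
\[\nabla^\mu_V(\nabla^\mu_X\psi)=\nabla^\mu_X\nabla^\mu_V\psi+\sigma(R_0(V,X))\psi=0.\]
By Lemma~\ref{lemma:connection}, $\nabla^\mu_X\psi$ vanishes on $M$, and therefore it vanishes on $Z$. The fields $X$ and $V$ span $TZ$, so $\nabla^\mu\psi=0$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $(\hat Z,\hat g,\hat\Psi)$ be any development of a transverse datum. Let $\hat V$ be the Dirac current of $\hat\Psi$, and let $\chi\colon\mathcal U\to\hat Z$ be its flow starting from $M$, on the maximal domain $\mathcal U\subset\R\times M$. Then $\mathcal U\subset Z$, the map $\chi$ is a local isometry, and $\chi^*\hat\Psi=\Psi$. In particular, any two developments are isomorphic near $M$.
\end{proposition}
\begin{proof}
By transversality, $d\chi$ is invertible along $M$; by the flow property, it is invertible everywhere. Pull back all objects by $\chi$, so that $\hat V=\partial_t$. Applying Lemma~\ref{lemma:current} to $\hat\Psi$, we obtain a function $\hat F$ extending $F_0$ such that
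\[\mathcal L_{\partial_t}\hat g=2\hat F\hat g,\qquad \hat F'=\hat F^2-c.\]
The positive function $\exp(-\int_0^t\hat F)$ then solves \eqref{eqn:w}, so it equals $w$. This shows that $\mathcal U\subset Z$ and that $w^2\hat g$ is independent of $t$. Since $w^2\hat g=\bar g$ along $M$, we have $\hat g=g$.

As $\mathcal U$ deformation retracts onto $M$, the identification of the spin structures along $M$ extends uniquely to $\mathcal U$. The spinors $\hat\Psi$ and $\Psi$ are $\nabla^\lambda$-parallel and agree on $M$, so they coincide. Lastly, $\chi$ restricts to a diffeomorphism between neighbourhoods of $M$.
\end{proof}

\begin{remark}
The metric \eqref{eqn:development} only involves the pointwise values of the bundle metric and of $\phi$, and $\Psi$ is obtained from a linear ordinary differential equation. Consequently, the development depends continuously on the datum, in the topology of smooth convergence on compact sets.
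\end{remark}

\begin{remark}
Transversality cannot be dropped. For any function $H(s,x)$, the pp-wave metric
\[2\,dr\,ds+H\,ds^2+dx_1^2+\dots+dx_{n-1}^2\]
has a parallel spinor with Dirac current $\partial_r$. If $H$ vanishes to infinite order on $\{x_1=0\}$, this hypersurface inherits the same datum as in Minkowski space, although the metric need not be flat near it. So uniqueness fails. The Riemannian examples of \cite{Bryant,AMM} show that existence can fail too. On the other hand, by Remark~\ref{rk:signature}, Theorem~\ref{thm:existence} does apply to smooth Riemannian data that are transverse.
\end{remark}

\section{Globally hyperbolic developments}\label{sec:global}

In this section we specialize to spacelike data and solve the global Cauchy problem. A development is called \emph{globally hyperbolic} if $M$ is a Cauchy hypersurface in it.

Write the Dirac current as $V_0=u\nu+Y$, with $Y\in TM$. By Lemma~\ref{lemma:causal}, $u=|\phi|_\nu^2$ is positive and $|Y|_h\leq u$. The metric \eqref{eqn:development} takes the form
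\begin{equation}\label{eqn:lorentzmetric}
g=\frac1{w^2}\Bigl((|Y|_h^2-u^2)\,dt^2+Y^\flat\otimes dt+dt\otimes Y^\flat+h\Bigr).
\end{equation}
All the level sets of $t$ are spacelike. Hence $t$ increases strictly along future directed causal curves, and $M$ is acausal in $Z$. Let $\mathcal D\subset Z$ be the domain of dependence of $M$, that is, the set of points through which every inextendible causal curve meets $M$.

We will use two facts from causality theory \cite[Chapter~14]{ONeill}. First, a spacelike Cauchy hypersurface is met exactly once by every inextendible causal curve. Secondly, the domain of dependence of an acausal hypersurface is open and globally hyperbolic, and contains it as a Cauchy hypersurface.

\begin{theorem}\label{thm:cauchy}
Let $(M,h)$ be a Riemannian spin manifold, $A$ a symmetric tensor and $\lambda\in\R\cup i\R$. Let $\phi$ be a nonzero solution of \eqref{eqn:constraint}. Then $(\mathcal D,g,\Psi)$ is a globally hyperbolic development of $(h,A,\phi)$. Every other globally hyperbolic development admits a unique isometric embedding into $\mathcal D$ that preserves the time orientation and is the identity on $M$. This embedding identifies the Killing spinors.
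\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lemma:causal}, Theorem~\ref{thm:existence} and the second fact above.

Let $(\hat Z,\hat g,\hat\Psi)$ be a globally hyperbolic development. By Lemma~\ref{lemma:causal}, its Dirac current is causal and nowhere zero. Its maximal integral curves are therefore inextendible causal curves, and each of them meets $M$ exactly once. Thus the map $\chi\colon\mathcal U\to\hat Z$ of Proposition~\ref{prop:unique} is bijective, and its inverse is an isometric embedding into $Z$ that identifies the spinors.

Consider an inextendible causal curve in $Z$ through a point of $\mathcal U$. The component of its intersection with $\mathcal U$ that contains this point is inextendible in $\mathcal U\cong\hat Z$, so it meets $M$. Hence $\mathcal U\subset\mathcal D$. The embedding is unique because an isometric embedding between connected manifolds of equal dimension is determined by its differential at one point.
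\end{proof}

\begin{corollary}\label{cor:independent}
The Lorentzian manifold $(\mathcal D,g)$ depends only on $(M,h,A)$ and $\lambda^2$. Restriction to $M$ is an isomorphism from the space of $\nabla^{\lambda}$-parallel spinors on $\mathcal D$ to the space of solutions of \eqref{eqn:constraint}.
\end{corollary}
\begin{proof}
The second claim follows from Theorem~\ref{thm:existence}. For the first, let $\tilde{\mathcal D}$ be the development of another nonzero solution $\tilde\phi$, with Killing number $\pm\lambda$. By Theorem~\ref{thm:existence}, $\mathcal D$ is a globally hyperbolic development of $\tilde\phi$, and $\tilde{\mathcal D}$ is one of $\phi$. So each embeds in the other, and the two embeddings are inverse by uniqueness.
\end{proof}

In many cases $\mathcal D$ can be determined explicitly.

\begin{proposition}\label{prop:complete}
If the metric $u^{-2}h$ is complete, for instance if $M$ is compact, then $\mathcal D=Z$. In particular, if $\lambda$ is also imaginary, the maximal development is $\R\times M$.
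\end{proposition}
\begin{proof}
Let $\gamma$ be a past directed causal curve in $Z\cap\{t>0\}$. We show that it has a past endpoint in $Z$. Together with the time-reversed statement, this proves that inextendible causal curves meet $M$.

Parametrize $\gamma$ as $(t,x(t))$, with $t\in(t_0,t_1]$ and $t_0\geq0$. By \eqref{eqn:lorentzmetric} we have $|\dot x+Y|_h\leq u$, so $|\dot x|_h\leq2u$. By completeness, $x(t)$ converges to a point $x_0$ as $t\to t_0$. If $\lambda$ is imaginary, then $Z=\R\times M$ and we are done.

If $\lambda$ is real, then $dF=-\kappa V^\flat$ with $\kappa>0$, and $V$ is future directed and causal. So $F$ is nondecreasing along future directed causal curves, including the $t$-lines. Setting $K=|F(\gamma(t_1))|$, we obtain
\[F(s,x(t))\leq F(t,x(t))\leq K,\qquad 0\leq s\leq t.\]
Since $w=\exp(-\int_0^tF)$, it follows that $w(s,x(t))\geq e^{-Kt_1}$ in the same range. In the limit, $w(s,x_0)>0$ for $0\leq s\leq t_0$, that is, $(t_0,x_0)\in Z$.
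\end{proof}

\begin{example}
Suppose that $\lambda$ is real and $F_0=0$. By Lemma~\ref{lemma:current}, $Y=0$ and $u$ is constant. Then $w=\cos(2\lambda ut)$, and after a change of variable \eqref{eqn:lorentzmetric} becomes $-d\tau^2+\cosh^2(2\lambda\tau)h$ on $\R\times M$. For a round sphere, this is de Sitter space.
\end{example}

\begin{remark}
The Killing spinors of \cite{MS} are sections of a bundle of real Clifford modules in signature $(3,1)$. In our conventions, they have imaginary Killing number and take values in a real subbundle preserved by $\nabla^\lambda$. Since $\Psi$ is defined by parallel transport, it stays in this subbundle, so Theorem~\ref{thm:cauchy} applies to them. The normal exponential map of $M$ then gives the solution of the corresponding evolution equations with unit lapse, on a neighbourhood of $M$.
\end{remark}

\section{The Einstein condition}\label{sec:einstein}

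In this section we compute the Ricci tensor of the development of a spacelike datum, and compare $\mathcal D$ with the maximal vacuum development of Choquet-Bruhat and Geroch \cite{CBG}. Define a function on $M$ by
\[\mathcal H=\frac12\bigl(\scal_h+(\Tr A)^2-\Tr A^2-n(n-1)\kappa\bigr),\]
so that $\mathcal H=0$ is the Hamiltonian constraint with cosmological constant $\frac12n(n-1)\kappa$.

\begin{theorem}\label{thm:einstein}
The development \eqref{eqn:lorentzmetric} of a spacelike datum satisfies
\begin{equation}\label{eqn:ricci}
\Ric=n\kappa g+w^{n+2}\,\frac{\mathcal H}{u^2}\,V^\flat\otimes V^\flat,
\end{equation}
and $\mathcal H$ vanishes wherever $V$ is timelike. Thus $g$ is Einstein if and only if $\mathcal H=0$. In this case, $\mathcal D$ is the maximal globally hyperbolic solution of $\Ric=n\kappa g$ with initial data $(h,A)$.
\end{theorem}
\begin{proof}
By \eqref{eqn:contraction}, $T(X)\cdot\Psi=0$ for every $X$. Multiplying by $T(X)$ and pairing with $\Psi$ respectively, we find
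\[g(T(X),T(X))=0,\qquad g(T(X),V)=0.\]
As $V$ is causal and nowhere zero, $T(X)$ is a multiple of $V$. Since $T$ is symmetric,
\[T=\rho\,V^\flat\otimes V^\flat,\qquad \rho\,g(V,V)=0\]
for a smooth function $\rho$. In particular, $T$ is trace-free and $\scal_g=n(n+1)\kappa$. The Gauss equation now reads $T(\nu,\nu)=\mathcal H$, so $\rho=\mathcal H/u^2$ on $M$.

If $\lambda$ is imaginary, $T$ and $V^\flat$ are invariant under the flow of $V$, so $\rho'=0$. If $\lambda$ is real, the contracted Bianchi identity and $\nabla V=F\id$ give
\[0=\operatorname{div}T=\bigl(\rho'+(n+2)F\rho\bigr)V^\flat.\]
In both cases $\rho=w^{n+2}\rho|_M$, which proves \eqref{eqn:ricci}. If $g$ is Einstein, then $T$ is both trace-free and a multiple of $g$, so $\mathcal H=0$; the converse is clear.

Assume $\mathcal H=0$, and let $(\hat Z,\hat g)$ be any solution of $\Ric=n\kappa\hat g$ that has $(M,h,A)$ as a Cauchy hypersurface. By Theorem~\ref{thm:cauchy}, it suffices to show that $\phi$ extends to a Killing spinor on $\hat Z$. We use the standard propagation argument (compare \cite{AMM,CS}).

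The spin structure extends to $\hat Z\cong\R\times M$. On a globally hyperbolic manifold, the Cauchy problem for an operator of Dirac type has a unique global solution \cite{Muehlhoff}. So there is a spinor $\hat\Psi$ with
\[\sum_je^j\cdot\nabla^\lambda_{e_j}\hat\Psi=0,\qquad\hat\Psi|_M=\phi.\]
The spinor-valued form $\eta=\nabla^\lambda\hat\Psi$ vanishes on $TM$ by \eqref{eqn:datum}. It also vanishes on $\nu$, because $\sum_je^j\cdot\eta(e_j)=0$. Furthermore,
\[(\nabla_U\eta)(X)-(\nabla_X\eta)(U)-\lambda U\cdot\eta(X)+\lambda X\cdot\eta(U)=R^\lambda(U,X)\hat\Psi.\]
Set $U=e_j$, multiply by $e^j$ and sum over $j$. The right-hand side vanishes by \eqref{eqn:contraction}. The second term contributes the derivative of $\sum_je^j\cdot\eta(e_j)$, which is zero. What remains is a homogeneous equation of Dirac type for $\eta$, with zero initial values. Hence $\eta=0$.
\end{proof}

\end{document}
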